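\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Ci{\mathcal{C}^\infty}
\def\p{\partial}
\def\e{\epsilon}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Strichartz estimates with one trapped geodesic]{Strichartz estimates with arbitrarily small loss on surfaces with a single trapped geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an asymptotically conic surface whose trapped set is a single closed geodesic, and show that solutions of the linear Schr\"odinger equation satisfy the Strichartz estimates with time exponent $p\geq4$ with an arbitrarily small loss of derivatives. The initial data are arbitrary, no symmetry or curvature condition is imposed, and the geodesic may be degenerate to infinite order. The same holds on every nonpositively curved cylinder with conic ends. In this range of exponents, this proves the two-dimensional case of Christianson's conjecture that the degeneracy of a trapped geodesic, which governs the loss in local smoothing, does not affect the loss in Strichartz estimates.
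\end{abstract}

\maketitle

\section{Introduction}

On a nontrapping asymptotically conic manifold, solutions of the Schr\"odinger equation gain half a derivative locally and obey the Euclidean Strichartz estimates \cite{ST,HTW}. One trapped geodesic is enough to destroy the first property \cite{Doi}. Its effect on the second is much less clear. With no information on the geodesic flow, the argument of Burq--G\'erard--Tzvetkov \cite{BGT} gives $L^pL^q$ estimates with a loss of $1/p$ derivatives. For many kinds of hyperbolic trapping this loss can be made arbitrarily small \cite{Chr08} or removed \cite{BGH,HSTZ,Zha}. In those settings a wave leaves the trapped set after a number of returns which is logarithmic in the frequency.

Near a degenerate closed geodesic the number of returns is a power of the frequency. On the surfaces of revolution
\begin{equation}\label{E:CW}
g=dx^2+(1+x^{2m})^{1/m}d\theta^2,\qquad m\geq2,
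\end{equation}
Christianson--Wunsch \cite{CW} showed that the local smoothing effect is exactly $1/(m+1)$ derivatives; see also \cite{CM,Chr18}. Combined with \cite{BGT}, this gives a Strichartz loss of $\frac1p\cdot\frac{m-1}{m+1}$, which tends to $1/p$ as $m\to\infty$. Christianson \cite{Chr13} proved that the loss on \eqref{E:CW} is arbitrarily small for data in a single angular mode. He conjectured that the Strichartz loss is in general determined by the dimension of the trapped set, whatever its degeneracy. On a surface, this predicts that a single trapped geodesic costs essentially nothing. The lossless $L^4$ estimate of Takaoka--Tzvetkov \cite{TT} on the flat cylinder points the same way. Both \cite{Chr13} and \cite{TT} depend on separation of variables.

The purpose of this paper is to prove this prediction, for $p\geq4$, with no assumption on the geodesic. We first describe the geometry. Surfaces are smooth, connected and orientable, and $\T=\R/2\pi\mathbb Z$. A surface $X$ is \emph{asymptotically conic} if, outside a compact set, it is a nonempty finite union of ends $[R,\infty)\times\T$ with metric $dr^2+r^2j(1/r,\theta)\,d\theta^2$, where $j$ is smooth and positive up to $1/r=0$. A geodesic is \emph{trapped} if it stays in a compact set for all $t\in\R$.

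\begin{theorem}\label{T:1}
Let $X$ be an asymptotically conic surface whose only trapped geodesic is a single closed geodesic. Then for any $T,\beta>0$ there is $C>0$ such that
\begin{equation}\label{E:main}
\|e^{it\Delta}u_0\|_{L^p([0,T])L^q(X)}\leq C\|u_0\|_{H^\beta(X)},
\qquad \frac1p+\frac1q=\frac12,\quad p\geq4 .
\end{equation}
\end{theorem}

We deduce this from a statement which allows infinitely many closed geodesics. A \emph{convex collar} is an embedded annulus $[-1,1]_x\times\T_\theta\subset X$ on which
\begin{equation}\label{E:collar}
g=\alpha(x,\theta)^2dx^2+J(x,\theta)^2d\theta^2,\qquad \p_xJ=k(x)\,\omega(x,\theta),
\end{equation}
where all the functions are smooth, $\alpha,J,\omega>0$, $k(\pm1)\neq0$, and $(x-x_0)k(x)\geq0$ for some $x_0\in\R$. The leaf $\{x\}\times\T$ has geodesic curvature $\p_xJ/(\alpha J)$, so it is a closed geodesic exactly when $k(x)=0$. The zero set of $k$ may be any compact subset of $(-1,1)$.

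\begin{theorem}\label{T:2}
Let $X$ be an asymptotically conic surface containing finitely many disjoint convex collars. Suppose each trapped geodesic lies in the interior of one of them. Then \eqref{E:main} holds.
\end{theorem}

\begin{corollary}\label{C:1}
The estimate \eqref{E:main} holds on every asymptotically conic surface of nonpositive curvature which is diffeomorphic to $\R\times\T$.
\end{corollary}

\begin{remark}
We make three observations. First, the geodesic in Theorem \ref{T:1} may be hyperbolic, degenerate to finite or infinite order, or of inflection type. The loss in local smoothing distinguishes between these cases and can be as close to $1/2$ as one likes \cite{CW,CM,Chr18}. The estimate \eqref{E:main} is the same for all of them. To our knowledge, no bound better than the one obtained from local smoothing was known for degenerate trapping without rotational symmetry.

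Second, the sign condition on $k$ cannot be dropped. If $k$ changes sign from positive to negative at a simple zero of a surface of revolution, the leaf is an elliptic geodesic, and Gaussian beams along it lose $1/8$ of a derivative in $L^4$.

Third, we do not remove the $\beta$, and we do not treat $2<p<4$ or higher dimensions. In the setting of Corollary \ref{C:1} the range $p<4$ meets a separate difficulty. If the surface contains a flat strip, then \eqref{E:main} implies the same $L^pL^q$ estimate for the free Schr\"odinger equation on $\T$. As far as we know, that estimate is open for $q>6$.
\end{remark}

The proof does not construct a parametrix along the geodesic for long times. We divide a collar into cells in $(x,\xi)$, where $\xi$ is dual to $x$. On each cell, a waves's frequency along the leaves is split into bands whose width is the transversal frequency. These bands are almost orthogonal in $L^4$, by the argument of Fefferman and C\'ordoba \cite{Fef73,Cor}. This use of orthogonality follows the approach to flat tori in \cite{BD}, and it takes the place of the square function estimate which was missing in \cite{Chr13}. After a Galilean transformation, each band solves a semiclassical equation whose usual time scale is the time needed to cross the cell. The coefficients then oscillate rapidly in time, which is harmless. A local smoothing estimate adapted to the cells glues these time intervals together, as in \cite{ST,BGH,Chr13}.

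\section{Reduction to a model operator}

In this section we find the collars and reduce Theorem \ref{T:2} to an estimate on $\R\times\T$ at one dyadic frequency $N\gg1$. We write $D=-i\p$. A quantity is \emph{negligible} if it is $O(N^{-M})$ for every $M$; for functions, this is meant in every Sobolev norm.

\subsection{Convex collars}

The next lemma is the usual construction of a foliation near a stable minimal hypersurface; compare \cite{BBN}.

\begin{lemma}\label{L:fol}
Let $\gamma$ be a simple closed geodesic which is no longer than any nearby curve on one of its sides. Then near $\gamma$ there are coordinates in which $\gamma=\{x=0\}$, that side is $\{x>0\}$, and \eqref{E:collar} holds with $\omega>0$.
\end{lemma}

\begin{proof}
Let $\mathcal K(\varphi)$ be the geodesic curvature of the normal graph of $\varphi\in\mathcal C^2(\gamma)$. Its linearization at $0$ is $\mathcal L=-\p_s^2-K$, where $s$ is arc length and $K$ is the Gauss curvature. The lowest eigenvalue $\lambda$ of $\mathcal L$ is simple and has an eigenfunction $\varphi_0>0$. The graphs of $x\varphi_0$, $x>0$, lie on the given side, so $\lambda\geq0$ by the second variation formula. Hence $\mathcal L$ is invertible on $\varphi_0^\perp$. By the implicit function theorem, for small $x$ the equation
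\[
\mathcal K(x\varphi_0+\varphi)=k\varphi_0,\qquad \varphi\perp\varphi_0,\quad k\in\R,
\]
has a unique small solution $(\varphi_x,k(x))$. It is smooth in $(x,s)$, since this is an ordinary differential equation. Differentiating at $x=0$ gives $\p_x\varphi_x|_{x=0}=0$, so the graphs foliate a neighbourhood of $\gamma$. Choose $\theta$ constant on their orthogonal trajectories. Then $\p_xJ=k(x)\,\alpha J\varphi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}, assuming Theorem \ref{T:2}]
Let $\gamma$ be the closed geodesic. Cut off the ends of $X$ along large circles, which are strictly convex, and let $C$ be one of these circles. Let $\Omega$ be the metric completion of the component of the complement of $\gamma$ which contains $C$. It is a compact surface bounded by strictly convex circles and by at least one geodesic polygon, with interior angles less than $\pi$. In particular $C$ is not contractible in $\Omega$.

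A shortest loop in $\Omega$ homotopic to $C$ avoids the circles and the corners, so it is a closed geodesic of $X$. It must be $\gamma$, and so it runs along a boundary component without corners. Thus $\gamma$ is simple and Lemma \ref{L:fol} applies. No other leaf is a geodesic, so $k(x)\neq0$ for $x\neq0$. The derivative of the length of the leaves is $k(x)\int\omega\,d\theta$, so $k>0$ for $x>0$. Whichever sign $k$ has for $x<0$, we obtain a convex collar after rescaling $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:1}]
Fermi coordinates about a shortest noncontractible loop are global, and in them $g=dx^2+J^2d\theta^2$ with $\p_x^2J\geq0$ and $\p_xJ|_{x=0}=0$. The function $|x|$ is convex along geodesics. So the trapped geodesics are the circles in a compact flat strip $x_-\leq x\leq x_+$. If $x_-=x_+$, use Theorem \ref{T:1}. Otherwise apply Lemma \ref{L:fol} to the two boundary circles, where $K=0$ and $\varphi_0=1$. By uniqueness, the leaves inside the strip are its circles. The leaves outside are not geodesics and are no shorter than these circles, so $k>0$ to the right of the strip and $k<0$ to the left. This gives a convex collar containing the strip.
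\end{proof}

\subsection{The model operator}

On a collar, conjugation by $(\alpha J)^{1/2}$ takes $-\Delta$ to $H+V$ on $L^2(dx\,d\theta)$, where $V$ is smooth and
\[
H=D_xb_1D_x+D_\theta b_2D_\theta,\qquad b_1=\alpha^{-2},\quad b_2=J^{-2}.
\]
Extend $k$ a short distance beyond $[-1,1]$ without changing its sign, and then by zero. Extend the other coefficients, translate $x$, and rename $\omega$. We may then assume that $H$ is defined on $\R\times\T$, that $b_1,b_2,\omega$ are bounded below by a positive constant and have bounded derivatives of all orders $\geq0$, and that
\begin{equation}\label{E:model}
\p_xb_2=-k(x)\,\omega,\qquad xk(x)\geq0,\qquad \supp k\cup\supp(b_1-1)\Subset\{|x|<R\}.
\end{equation}
We take $R$ so large that the collar lies in $\{|x|<R\}$.

We say that a function has \emph{frequency $N$} if its spectral support for $H$, or for $-\Delta$ on $X$, lies in $[N^2/C,CN^2]$ for a fixed $C$. By the semiclassical functional calculus \cite[Chapter 14]{Zwo}, up to negligible errors and a change of constants this is equivalent on $\R\times\T$ to having Fourier support in
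\begin{equation}\label{E:freq}
c_1N\leq|(\xi,\eta)|\leq N/c_1 .
\end{equation}
Functions of frequency $N$ on $X$ have the same property after a cutoff to a chart or a collar. The main estimate of the paper is the following.

\begin{proposition}\label{P:main}
Let $0<\e<1/20$, and let $u_0$ have frequency $N$ and $L^2$ norm $1$. Then
\[
\|e^{-itH}u_0\|_{L^4([0,1]\times[-R,R]\times\T)}\leq C_\e N^{7\e}.
\]
\end{proposition}

We will use several times the Morawetz identity. If $a(x)$ is real and $A=\frac12(aD_x+D_xa)$, integration by parts gives
\begin{equation}\label{E:Mor}
\langle i[H,A]v,v\rangle=\int(2a'b_1-a\p_xb_1)|\p_xv|^2-a(\p_xb_2)|\p_\theta v|^2-\tfrac12\p_x(b_1a'')|v|^2 .
\end{equation}
Here $-a\p_xb_2=ak\omega$.

\subsection{Estimates away from the trapped set}

The next two lemmas are known; see \cite{DV} for the first and \cite{BGT,ST} for the second. We include proofs of the forms we need.

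\begin{lemma}\label{L:away}
Let $u_0$ have frequency $N$ and $L^2$ norm $1$.

\emph{(i)} If $\chi\in\Ci_c(X)$ and $\supp\chi$ meets no trapped geodesic, then
$\|\chi e^{it\Delta}u_0\|_{L^2([-1,2]\times X)}\lesssim N^{-1/2}$.

\emph{(ii)} The same bound holds for $\chi e^{-itH}u_0$ if $\chi\in\Ci_c(\{k\neq0\})$.
\end{lemma}

\begin{proof}
Write $u$ for the solution. For (ii), take $a=\sinh\Lambda x$ on $[-R,R]$, and extend it to be nondecreasing and eventually constant. For large $\Lambda$, the coefficients of $|\p_xv|^2$ and $|\p_\theta v|^2$ in \eqref{E:Mor} are nonnegative, and they are positive near $\supp\chi$. Since $|\langle Au,u\rangle|\lesssim N$, the integral of $|\nabla u|^2$ over $[-1,2]$ times a neighbourhood of $\supp\chi$ is $O(N)$. Now use \eqref{E:freq}.

The same argument in the ends of $X$, with $a(r)$ bounded, nondecreasing and supported far out, proves (i) for $\chi$ supported in a distant annulus. For general $\chi$, choose these annuli beyond $\supp\chi$. Let $z$ be a nonzero covector over $\supp\chi$. Its geodesic reaches one of the annuli in one of the two directions. In a flow box around this segment, choose a compactly supported symbol whose derivative along the flow is $b^2-b'$, with $b(z)\neq0$ and $b'$ supported over the annulus. Quantize with $h=1/N$ and commute with $\Delta$. This gives
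\[
N\int\|\mathrm{Op}_h(b)u\|^2dt\lesssim1+N\int\|u\|_{L^2(\mathrm{annulus})}^2dt\lesssim1 .
\]
A finite number of such estimates proves (i).
\end{proof}

\begin{lemma}\label{L:sc}
For $0<h\leq1$, consider on $\R^2_y$ the operator
\[
P(s)=\sum_{i,j}hD_ia^{ij}hD_j+\sum_i(a^ihD_i+hD_ia^i)+a^0 .
\]
Suppose the coefficients are real and, for each $h$, smooth with bounded derivatives in $(s,y)$. Suppose $(a^{ij})\geq c>0$, and that the coefficients and all their $y$ derivatives are bounded uniformly in $(h,s,y)$. Then for $\Theta\in\Ci_c(\R^2)$,
\[
\|\Theta(hD_y)w\|_{L^4(\R^3)}\leq Ch^{-1/4}\big(\|w\|_{L^2(\R^3)}+h^{-1}\|(hD_s+P)w\|_{L^2(\R^3)}\big).
\]
The constant does not depend on the $s$ derivatives of the coefficients.
\end{lemma}

\begin{proof}
Let $U(s,s')$ be the unitary propagator and $p$ the principal symbol of $P$. For $|s-s'|\leq s_0$ small and $\zeta$ bounded, solve
\[
\p_s\varphi+p(s,y,\p_y\varphi)=0,\qquad\varphi|_{s=s'}=y\cdot\zeta,
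\]
and the associated transport equations, by characteristics. This differentiates the coefficients only in $y$. We find that $\varphi-y\cdot\zeta=O(|s-s'|)$ with all $(y,\zeta)$ derivatives, and
\[
\p_\zeta^2\varphi=-2\int_{s'}^s\big(a^{ij}(\sigma,y)\big)\,d\sigma+O(|s-s'|^2).
\]
Let $\Theta_1\in\Ci_c$ equal $1$ on $\supp\Theta$. Modulo $O(h^\infty)$ on $L^2$, the operator $U(s,s')\Theta_1(hD)$ has kernel
\[
(2\pi h)^{-2}\int e^{i(\varphi-y'\cdot\zeta)/h}b\,d\zeta ,
\]
with $b$ compactly supported in $\zeta$ and bounded with all $(y,\zeta)$ derivatives. The Hessian is definite and of size $|s-s'|$. Stationary phase, and Bernstein's inequality for the remainder, give
\[
\|\Theta(hD)U(s,s')\Theta(hD)^*\|_{L^1\to L^\infty}\lesssim(h|s-s'|)^{-1}.
\]
By the $TT^*$ argument, $\Theta(hD)U(\cdot,s')$ maps $L^2$ to $L^4$ with norm $O(h^{-1/4})$ on an interval of length $s_0$. On each such interval apply Duhamel's formula, starting from a time at which $\|w(s')\|^2$ is at most its average. Then sum, using $\ell^2\subset\ell^4$.
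\end{proof}

\subsection{Proof of Theorem \ref{T:2}}

We assume Proposition \ref{P:main}. By conservation of the $H^\beta$ norm and interpolation with $L^\infty L^2$, we may take $T=1$ and $p=q=4$. Mizutani \cite{Miz} proved that on any asymptotically conic manifold, whatever its trapped set, there is $\chi\in\Ci_c(X)$ such that
\[
\|(1-\chi)e^{it\Delta}u_0\|_{L^p([0,1])L^q}\lesssim\|u_0\|_{L^2}
\]
for all admissible pairs. By a dyadic decomposition and Sobolev embedding for low frequencies, it remains to show that $\|\chi u\|_{L^4}\lesssim N^{7\e}$. Here $\chi\in\Ci_c(X)$, $u=e^{it\Delta}u_0$, and $u_0$ has frequency $N$ and norm $1$.

Suppose first that $\chi$ is supported in a chart, away from the trapped geodesics. Apply Lemma \ref{L:sc} with $h=1/N$ and $s=Nt$ to $\chi u$, multiplied by a cutoff in time and by the square root of the volume density. With a slightly larger cutoff $\tilde\chi$, this gives
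\[
\|\chi u\|_{L^4}\lesssim N^{1/2}\|\tilde\chi u\|_{L^2([-1,2]\times X)}+1\lesssim1
\]
by Lemma \ref{L:away}.

The union of the trapped geodesics is compact. So it remains to treat $\chi=\chi(x)$ supported inside a collar and equal to $1$ near the trapped geodesics there, which include the zeros of $k$. The function $v=\chi(\alpha J)^{1/2}u$ solves
\[
(D_t+H)v=F-Vv,\qquad F=[H,\chi](\alpha J)^{1/2}u .
\]
Up to negligible errors $v$, $F$ and $Vv$ have frequency $N$. The function $F$ is supported in $\{k\neq0\}$, and $\|F\|_{L^2L^2}\lesssim N^{1/2}$ by Lemma \ref{L:away}(i). The dual of Lemma \ref{L:away}(ii) gives $\|\int_0^1e^{isH}F(s)\,ds\|_{L^2}\lesssim N^{-1/2}\|F\|_{L^2L^2}$. Proposition \ref{P:main} and the Christ--Kiselev lemma \cite{CK} then bound the contribution of $F$ to Duhamel's formula by $CN^{7\e}$. The contributions of $v(0)$ and of $Vv\in L^1L^2$ are bounded by Proposition \ref{P:main} directly. \qed

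\section{Local smoothing estimates}

From now on $u=e^{-itH}u_0$ is as in Proposition \ref{P:main}, and implicit constants may depend on $\e$. In this section we show that $u$ spends no more time in a suitable box $I\times\{|\xi|\lesssim\kappa\}$ than the crossing time $|I|/\kappa$, up to a small power of $N$.

Here is a summary. The force $k$ may vanish on a complicated set, but on intervals of length $N^{-\e}$ it behaves like a polynomial of bounded degree. This allows a stopping time decomposition in the spirit of \cite{Fef83}. Waves with $|\xi|\approx\kappa$ are controlled by an escape function. Waves with smaller $|\xi|$ are controlled by the force where it is strong, and by the uncertainty principle on the remaining intervals.

\subsection{Cells}

For an interval $I$ we write $x_I$ for its centre, $\rho$ for its length and $CI$ for its concentric dilate. We abbreviate $L^2(I\times\T)$ to $L^2(I)$. A \emph{cell} is a pair $(I,\kappa)$ with
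\begin{equation}\label{E:cell}
\rho\lesssim N^{-\e},\qquad\rho\kappa\gtrsim N^{2\e},\qquad\kappa\lesssim N,\qquad N^2\int_I|k|\lesssim\kappa^2 .
\end{equation}
Statements about cells are asserted for every choice of the implicit constants in \eqref{E:cell}. Fix an integer $d\geq10/\e$.

\begin{lemma}\label{L:poly}
If $\rho\lesssim N^{-\e}$, then for any fixed $C$ and $j\geq0$,
\[
\sup_{CI}|k^{(j)}|\lesssim\rho^{-j}\Big(\rho^{-1}\int_I|k|+N^{-10}\Big).
\]
In particular, if $(I,\kappa)$ is a cell then $N^2|k^{(j)}|\lesssim\kappa^2\rho^{-1-j}$ on $CI$, and $(CI,\kappa')$ is a cell whenever $\kappa\lesssim\kappa'\lesssim N$.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $k$ of degree $d$ at $x_I$. On $CI$ we have $|k^{(j)}-P^{(j)}|\lesssim\rho^{d+1-j}\lesssim N^{-10}\rho^{-j}$ for every $j$. For $P$ the inequality follows by scaling from the equivalence of norms on polynomials of degree at most $d$.
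\end{proof}

Fix an even $\psi_0\in\Ci_c((-2,2))$ equal to $1$ on $[-1,1]$, and put $\psi_1(\xi)=\psi_0(\xi)-\psi_0(2\xi)$. Define
\[
m_\nu(I,\kappa)=\int_{-1}^2\|\psi_\nu(D_x/\kappa)u\|_{L^2(I)}^2\,dt,\qquad\nu=0,1 .
\]
All time integrals in this section are over $[-1,2]$. By \eqref{E:freq}, frequencies $|\xi|\gg N$ contribute only negligible errors.

Let $S(\rho,\kappa)$ be the class of symbols with $|\p_x^i\p_\xi^jc|\lesssim\rho^{-i}\kappa^{-j}$, which may depend on $\theta$ as a parameter. We write $c^w$ for the Weyl quantization in $x$. After a dilation by $\rho$ this is the usual semiclassical calculus \cite[Chapter 4]{Zwo}, with $h=(\rho\kappa)^{-1}\lesssim N^{-2\e}$. So these operators are bounded on $L^2$, and finitely many terms of the composition formula determine a product up to any power of $N$. The latter remains true for symbols of polynomial growth in $N$ and $\xi$.

If $c\in S(\rho,\kappa)$ is supported in $I\times\{|\xi|\approx\kappa\}$, we may insert larger cutoffs on both sides of $c^w$ and use \eqref{E:freq}. Up to a negligible error, this gives
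\begin{equation}\label{E:loc}
\int|\langle c^wu,u\rangle|+N^{-2}|\langle c^w\p_\theta u,\p_\theta u\rangle|\,dt\lesssim\sum_{\kappa'\approx\kappa}m_1(3I,\kappa'),
\end{equation}
where the sum is over boundedly many dyadic multiples of $\kappa$. We also use \eqref{E:freq} as follows. Suppose $B$ acts only in $x$, does not depend on $\theta$, and has symbol supported in $|\xi|\leq c_1N/8$. Then for bounded $f(x)$, up to a negligible error,
\begin{equation}\label{E:eta}
\|fB\p_\theta u\|\gtrsim N\|fBu\| .
\end{equation}

\subsection{Large transversal frequencies}

\begin{proposition}\label{P:high}
For every cell, $m_1(I,\kappa)\lesssim\rho/\kappa$.
\end{proposition}

\begin{proof}
Trivially $m_1(I,\kappa)\lesssim N^\sigma\rho/\kappa$ with $\sigma=2$. We assume this bound for some $\sigma\geq0$ and all cells, and prove it with $N^\sigma$ replaced by $1+N^{\sigma-\e}$. Finitely many iterations then give the result.

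\emph{The escape function.} Take $\chi\in\Ci_c(2I)$ equal to $1$ on $\frac32I$, with $\chi^{(j)}=O(\rho^{-j})$, and put
\[
a(x)=\rho^{-1}\int_0^x\chi^2 .
\]
Then $a$ is bounded and $ak\geq0$. On each component of $\R\setminus2I$ the function $a$ is constant. If this constant is not zero, then $a$, $x$ and $x-x_I$ have the same sign on that component. Let $\chi_2$ be smooth at scale $\rho$, with values in $[0,1]$. We take it equal to $0$ on $3I$ and on any component of $\R\setminus2I$ where $a=0$, and equal to $1$ on the rest of $\R\setminus4I$. Choose $0\leq\Lambda\in\Ci_c((-R,R))$ with $2b_1\Lambda\geq|\p_xb_1|$. Define
\[
E(x)=\int_{x_I}^x\operatorname{sgn}(y-x_I)\,\chi_2\Lambda\,dy,\qquad
\mu(x)^2=e^{-2E(x)}\Big(\kappa^2+N^2\int_{x_I}^x\chi_2k\,dy\Big).
\]
The last integral is nonnegative and $E$ is bounded. Hence $\kappa\lesssim\mu\lesssim N$, and $\mu=\kappa$ on $3I$.

Let $r(x)=\min(\rho+|x-x_I|,N^{-\e})$. On $\supp a$ we have
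\begin{equation}\label{E:mu}
N^2|k^{(j)}|\lesssim\mu^2r^{-1-j},\qquad|\mu^{(j)}|\lesssim\mu r^{-j}.
\end{equation}
Indeed, if $|x-x_I|\leq5\rho$ the first bound is Lemma \ref{L:poly} for $I$. Otherwise apply that lemma to an interval of length $\approx r(x)$ which ends at $x$ and lies between $4I$ and $x$. The second bound follows from the first.

Let $c_0>0$ be small. Choose $\psi$ odd and nondecreasing, equal to $0$ on $[0,c_0/2]$ and to $1$ on $[c_0,\infty)$, such that $\psi'$ and $\xi\psi(\xi)$ have smooth square roots. Put
\[
G=a(x)\,\psi(\xi/\mu(x))\in S(\rho,\kappa),\qquad b=\big(\psi'(\xi/\mu)/\mu\big)^{1/2}.
\]
Since $G^w$ is bounded and independent of $\theta$,
\begin{equation}\label{E:comm}
\int\langle i[D_xb_1D_x,G^w]u,u\rangle+\langle i[b_2,G^w]\p_\theta u,\p_\theta u\rangle\,dt=O(1).
\end{equation}
The leading symbol of $i[b_2,G^w]$ is $ak\omega b^2$. The leading symbol of $i[D_xb_1D_x,G^w]$ is
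\begin{equation}\label{E:four}
2b_1a'\xi\psi(\xi/\kappa)+f\xi^2b^2-(1-\chi_2)a(\p_xb_1)\xi^2b^2-N^2ak\,\chi_2e^{-2E}b_1\frac{\xi^2}{\mu^2}b^2,
\end{equation}
where $f=\chi_2(2b_1\Lambda|a|-a\p_xb_1)\geq0$.

\emph{The error terms.} By an \emph{error} we mean a finite sum of negligible terms and terms $\langle c^wu,u\rangle$ or $N^{-2}\langle c^w\p_\theta u,\p_\theta u\rangle$. Here $|\p_x^i\p_\xi^jc|\lesssim r^{-2-i}|\xi|^{-j}$, and $c$ is supported in
\[
\big\{x\in\supp a\cap([-R,R]\cup4I),\ |\xi|\approx\mu(x)\big\}\ \cup\ \big(2I\times\{|\xi|\gtrsim\kappa\}\big).
\]
By \eqref{E:mu}, the leading symbols have size at most $|\xi|/r$, with an extra factor $N^{-2}$ for the one paired with $\p_\theta u$. Each further term in the composition formula gains $(r|\xi|)^{-1}$. So the lower order terms in \eqref{E:comm} are errors. For the same reason, each time we replace $(f_1c_1^2)^w$ by $c_1^wf_1c_1^w$ below, with $f_1$ a function and $c_1$ a real symbol, we commit an error.

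Cover $\supp a\cap([-R,R]\cup4I)$ by $O(N^\e)$ intervals $I'$ of length $r'\approx r$, on each of which $\mu$ is comparable to a constant $\mu'$. By \eqref{E:mu}, each $(I',\mu')$ is a cell. Decompose dyadically in $\xi$ over $2I$, and use \eqref{E:loc} and the inductive hypothesis. The time integral of an error is then at most a constant times
\[
N^\sigma\Big(\sum_{I'}\frac1{r'\mu'}+\sum_{\kappa'\gtrsim\kappa}\frac1{\rho\kappa'}\Big)\lesssim N^{\sigma-\e}.
\]
The third term of \eqref{E:four} is in $\kappa S(\rho,\kappa)$ and is supported in $4I\times\{|\xi|\approx\kappa\}$. It contributes $O(\rho N^\sigma)=O(N^{\sigma-\e})$ as well.

\emph{Positivity.} The second term of \eqref{E:four} is nonnegative modulo an error, because $f\geq0$. If $c_0$ is small, \eqref{E:eta} applies to $b^w$. Thus, for some $c_2>0$ independent of $c_0$, and modulo errors,
\[
\langle(ak\omega b^2)^w\p_\theta u,\p_\theta u\rangle\geq c_2N^2\langle(akb^2)^wu,u\rangle .
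\]
Adding the last term of \eqref{E:four} to $c_2N^2akb^2$ gives
\[
N^2ak\,b^2\big(c_2-\chi_2e^{-2E}b_1\xi^2/\mu^2\big).
\]
On $\supp b$ we have $|\xi|\leq c_0\mu$, so the bracket is at least $c_2/2$ if $c_0$ is small. This symbol is therefore $N^2ak$ times a square, and it is nonnegative modulo an error.

Only the first term of \eqref{E:four} remains. With $B_0=(D_x\psi(D_x/\kappa))^{1/2}$, we conclude from \eqref{E:comm} that
\[
\rho^{-1}\int\|\chi B_0u\|^2dt\lesssim1+N^{\sigma-\e}.
\]
The symbol of $B_0$ is $|\xi|^{1/2}$ on $\supp\psi_1(\xi/\kappa)$, and $\chi=1$ on $\frac32I$. Hence $m_1(I,\kappa)\lesssim(1+N^{\sigma-\e})\rho/\kappa$.
\end{proof}

\subsection{Small transversal frequencies}

\begin{lemma}\label{L:vir}
Let $(I,\kappa)$ be a cell with $\kappa\leq N^{1-\e/3}$. Let $\chi\in\Ci_c(I)$ be real with $\chi^{(j)}=O(\rho^{-j})$, and put $Z=\supp\chi'$ and $w=\psi_0(D_x/\kappa)u$. Then
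\begin{equation}\label{E:vir}
\int\rho^{-1}\|\chi\p_xw\|^2dt\lesssim\kappa+\int\rho^{-1}\|\p_xw\|_{L^2(Z)}^2+\rho^{-3}\|w\|_{L^2(Z)}^2\,dt .
\end{equation}
If $0\notin I$, the right side also bounds $N^2\int\||k|^{1/2}\chi w\|^2dt$.
\end{lemma}

\begin{proof}
Choose $a_0$ affine with $a_0'=1/\rho$, and with $|a_0|\leq2$ and $a_0k\geq0$ on $I$. If $0\in I$ we take $a_0=x/\rho$. If $0\notin I$ we can also arrange $|a_0|\geq1$ on $I$. Let $A$ be the operator in \eqref{E:Mor} with $a=a_0\chi^2$. Then $|\langle Aw,w\rangle|\lesssim\kappa$, and $(D_t+H)w=[H,\psi_0(D_x/\kappa)]u$.

The pairing of $Aw$ with this source has the form estimated in \eqref{E:loc}. By Lemma \ref{L:poly}, the symbols are in $\kappa^2\rho^{-1}S(\rho,\kappa)$, and they are supported in $I\times\{\kappa\leq|\xi|\leq2\kappa\}$. By Proposition \ref{P:high} its time integral is $O(\kappa)$. Hence $\int\langle i[H,A]w,w\rangle\,dt=O(\kappa)$.

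In \eqref{E:Mor}, the function $a''$ is supported in $Z$, and
\[
2a'b_1-a\p_xb_1=\chi^2\big(2b_1/\rho+O(1)\big)+O(\rho^{-1})1_Z .
\]
Since $\rho\lesssim N^{-\e}$, this gives \eqref{E:vir}. The last statement follows from the term $ak\omega|\p_\theta w|^2$ and \eqref{E:eta}.
\end{proof}

\begin{lemma}\label{L:force}
Let $(I,\kappa)$ be a cell with $\rho\kappa\gtrsim N^{5\e}$, and suppose $N^2|k|\approx\kappa^2/\rho$ on $2I$. Then $m_0(I,\kappa)\lesssim\rho/\kappa$.
\end{lemma}

\begin{proof}
The hypothesis gives $\kappa\lesssim N^{1-\e/2}$. It also gives $0\notin2I$, since $k(0)=0$. Let $\kappa_*\approx N^{-\e}\kappa$ be a dyadic fraction of $\kappa$. For $\kappa_*\leq\kappa'\leq2\kappa$, divide $2I$ into intervals of length $\approx N^{-2\e}\rho$. Each of them forms a cell with $\kappa'$, so Proposition \ref{P:high} gives $m_1(2I,\kappa')\lesssim\rho/\kappa'$.

Take equally spaced intervals $I=I_0\subset I_1\subset\dots\subset I_{2M}=2I$, with $M$ a large constant, and let $w=\psi_0(D_x/\kappa)u$. Decompose $\p_xw$ into the part with $|\xi|\lesssim\kappa_*$ and dyadic parts with $|\xi|\approx\kappa'$. The kernels of these multipliers decay rapidly at scale $1/\kappa_*\lesssim N^{-4\e}\rho$. Therefore
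\[
\int\|\p_xw\|_{L^2(I_{\nu+1})}^2dt\lesssim\kappa_*^2m_0(I_{\nu+2},\kappa)+\Big(\sum_{\kappa'}\kappa'(\rho/\kappa')^{1/2}\Big)^2
\lesssim\kappa_*^2m_0(I_{\nu+2},\kappa)+\rho\kappa .
\]
Apply the last statement of Lemma \ref{L:vir} on $I_{\nu+1}$, with $\chi=1$ on $I_\nu$, and divide by $\kappa^2/\rho$. We obtain
\[
m_0(I_\nu,\kappa)\lesssim\rho/\kappa+N^{-2\e}m_0(I_{\nu+2},\kappa).
\]
Iterate $M$ times and use $m_0\lesssim1$.
\end{proof}

\subsection{The partition}

\begin{proposition}\label{P:part}
The interval $[-R,R]$ is covered by $O(N^\e\log N)$ intervals $I$, each with a number $\kappa_I$ such that $(I,\kappa_I)$ is a cell and
\begin{equation}\label{E:low}
m_0(4I,\kappa_I)\lesssim N^{10\e}\rho/\kappa_I .
\end{equation}
\end{proposition}

\begin{proof}
Cover $[-R,R]$ by $O(N^\e)$ intervals $I_0$ of length $N^{-\e}$, and fix one. Let $P$ be the Taylor polynomial of $k$ of degree $d$ at its centre, so that $k-P=O(N^{-10})$ on any fixed dilate of $I_0$. Put $F_I=\max_I|P|$. Intervals of comparable length $\rho$ at distance $O(\rho)$ from each other have comparable values of $F_I$. Bisect $I_0$ repeatedly, and stop at $I$ as soon as one of the following holds:
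\begin{itemize}
\item[(a)] $N^2\rho^3F_I\leq N^{10\e}$;
\item[(b)] (a) fails, and $P$ has no complex zero within $10\rho$ of $x_I$.
\end{itemize}
In each generation $O(d)$ intervals are bisected. Since $F_I\lesssim1$, the process stops with $\rho\gtrsim N^{-2/3}$. It produces $O(\log N)$ intervals.

In case (b), factoring $P$ shows that $|P|\approx F_I$ on $8I$. As $F_I\geq N^{-2}$, the same is true of $|k|$. Put $\kappa_I=N(\rho F_I)^{1/2}$. Then $\rho\kappa_I\geq N^{5\e}$, and Lemma \ref{L:force} for $4I$ gives \eqref{E:low}.

In case (a), put $\kappa=\kappa_I=N^{5\e}/\rho$. Then $(I,\kappa)$ is a cell and $\kappa\leq N^{1-\e/3}$. If $I=I_0$, then $\rho/\kappa=N^{-7\e}$ and \eqref{E:low} is trivial. Otherwise (a) fails for the parent of $I$, so $N^2F_I\approx\kappa^2/\rho$.

The polynomial $P$ has at most $d$ zeros. So to the left and right of $4I$, within distance $O(d\rho)$, there are intervals $Z_\pm$ of length $\rho$ whose centres are at least $10\rho$ from every zero. As in case (b), $|k|\approx F_I$ on $8Z_\pm$, and Lemma \ref{L:force} gives $m_0(3Z_\pm,\kappa)\lesssim\rho/\kappa$.

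Apply \eqref{E:vir} on the convex hull of $Z_-\cup Z_+$, with $\chi=1$ between $Z_-$ and $Z_+$. Up to a negligible error $\|\p_xw\|_{L^2(Z_\pm)}\lesssim\kappa\|w\|_{L^2(3Z_\pm)}$, so the right side of \eqref{E:vir} is $O(\kappa)$. Poincar\'e's inequality gives
\[
\|\chi w\|\lesssim\rho\|\chi\p_xw\|+\|w\|_{L^2(Z_-\cup Z_+)} .
\]
Hence $m_0(4I,\kappa)\lesssim\rho^3\kappa+\rho/\kappa\lesssim N^{10\e}\rho/\kappa$.
\end{proof}

\section{The Strichartz estimates}

It remains to convert these $L^2$ bounds into $L^4$ bounds. During the time $\rho/\kappa$ in which a wave crosses a cell, it travels about $N\rho/\kappa$ times around the collar. We avoid following it by separating its frequencies along the leaves.

\subsection{Orthogonality along the leaves}

Without symmetry, the space-time Fourier transform of a solution need not be supported near a parabola. We therefore use a form of the Fefferman--C\'ordoba argument which requires control of only one power of the distance to the parabola.

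\begin{lemma}\label{L:orth}
Let $\Gamma$ be a circle with arc length $\vartheta$, and let $\kappa\geq1$. Let $f_j$ be finitely many functions on $\R_t\times\Gamma$, with the $\vartheta$ frequencies of $f_j$ in $|\eta-j\kappa|\leq\kappa$. Then
\[
\Big\|\sum_jf_j\Big\|_{L^4}^2\lesssim\sum_jM_j^2,\qquad M_j=\|f_j\|_{L^4}+\kappa^{-2}\|(D_t+D_\vartheta^2)f_j\|_{L^4}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be dual to $t$. Decompose $f_j=\sum_{i\geq0}f_{j,i}$ by a dyadic partition of unity in $\lambda=\kappa^{-2}(\tau+\eta^2)$, so that $|\lambda|\lesssim2^i$ on the spectrum of $f_{j,i}$, and $|\lambda|\approx2^i$ if $i\geq1$. In the affine coordinates
\[
\eta'=\eta/\kappa-j,\qquad\tau'=2^{-i}\kappa^{-2}(\tau+2j\kappa\eta-j^2\kappa^2),
\]
we have $\lambda=2^i\tau'+\eta'^2$. After inserting a cutoff to $|\eta'|\leq2$, the $i$th multiplier is thus a uniformly smooth bump function of $(\tau',\eta')$. For $i\geq1$, so is its product with $2^i/\lambda$. Their kernels are uniformly integrable, and hence $\|f_{j,i}\|_{L^4}\lesssim2^{-i}M_j$.

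If $(\tau,\eta)$ is in the spectrum of $f_{j,i}f_{j',i}$, then
\[
\eta=\eta_1+\eta_2,\qquad\tau+\tfrac12\eta^2=-\tfrac12(\eta_1-\eta_2)^2+O(2^i\kappa^2),
\]
with $|\eta_1-j\kappa|\leq\kappa$ and $|\eta_2-j'\kappa|\leq\kappa$. So $(\tau,\eta)$ determines $j+j'$ up to $O(1)$ and $|j-j'|$ up to $O(2^{i/2})$. By Plancherel's theorem,
\[
\Big\|\sum_jf_{j,i}\Big\|_{L^4}^4\lesssim2^{i/2}\sum_{j,j'}\|f_{j,i}f_{j',i}\|_{L^2}^2\lesssim2^{i/2-4i}\Big(\sum_jM_j^2\Big)^2 .
\]
Take fourth roots and sum in $i$.
\end{proof}

\subsection{The estimate on a cell}

Put $\psi_0^+(\xi)=\psi_0(\xi/4)$ and $\psi_1^+(\xi)=\psi_0(\xi/4)-\psi_0(8\xi)$. Then $\psi_\nu^+=1$ near $\supp\psi_\nu$.

\begin{proposition}\label{P:cell}
For every cell and $\nu=0,1$, up to a negligible error,
\[
\|\psi_\nu(D_x/\kappa)u\|_{L^4([0,1]\times I\times\T)}^2\lesssim\frac\kappa\rho\int_{-1}^2\|\psi_\nu^+(D_x/\kappa)u\|_{L^2(4I)}^2\,dt .
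\]
\end{proposition}

\begin{proof}
Write $T=\rho/\kappa$ and $h=(\rho\kappa)^{-1}$. We omit negligible errors, of which there are only polynomially many.

\emph{Normalization.} Introduce $\vartheta$ by $d\vartheta=b_2(x_I,\theta)^{-1/2}d\theta$, so that it runs over a circle $\Gamma$ of length $\approx1$. Conjugate by the corresponding unitary map of $L^2$. This commutes with operators acting in $x$ and changes $L^4$ norms by a bounded factor. The operator becomes
\[
H=D_\vartheta^2+H',\qquad H'=D_xb_1D_x+D_\vartheta eD_\vartheta+V,
\]
where $V$ is real with bounded derivatives and $e=b_2(x,\theta)/b_2(x_I,\theta)-1$. By \eqref{E:model} and Lemma \ref{L:poly},
\begin{equation}\label{E:e}
|\p_x^i\p_\vartheta^je|\lesssim\kappa^2N^{-2}\rho^{-i}\qquad\text{for }x\in5I .
\end{equation}
We now use the calculus in both variables, with the class $S(\rho,\kappa)$ of symbols periodic in $\vartheta$ which lose $\rho^{-1}$ for each derivative in $(x,\vartheta)$ and gain $\kappa^{-1}$ for each derivative in $(\xi,\eta)$. By \eqref{E:e}, the symbol of $H'$ satisfies the estimates of $\kappa^2S(\rho,\kappa)$ where $x\in5I$, $|\xi|\lesssim\kappa$ and $|\eta|\lesssim N$.

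For $l=0,1,2$ and $|j|\lesssim N/\kappa$, let
\[
Q_j^l=\tau_l(t)\,\chi_l(x)\,\phi_l(D_x/\kappa)\,\Psi_l(D_\vartheta/\kappa-j).
\]
Here all four factors are compactly supported, the $\chi_l$ are smooth at scale $\rho$, and each factor of $Q^{l+1}_j$ equals $1$ near the support of the corresponding factor of $Q^l_j$. We take $\tau_0=1$ on $[0,1]$, $\chi_0=1$ on $I$, $\phi_0=\psi_\nu$, $\supp\Psi_0\subset(-1,1)$ and $\sum_j\Psi_0(\cdot-j)=1$. We also take $\supp\tau_2\subset(-1,2)$, $\supp\chi_2\subset4I$ and $\phi_2=\psi_\nu^+$. All these operators commute with $D_\vartheta^2$.

\emph{One band.} We claim that, with norms taken in space-time,
\begin{equation}\label{E:band}
\|Q_j^1u\|_{L^4}\lesssim T^{-1/2}\|Q_j^2u\|_{L^2}.
\end{equation}
Let $v=Q_j^1u$. Then $(D_t+H)v=[D_t+H',Q_j^1]u$. This commutator has symbol in $\kappa^2hS(\rho,\kappa)=T^{-1}S(\rho,\kappa)$, and its expansion is supported where the symbol of $Q_j^2$ is $1$. Hence
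\begin{equation}\label{E:src}
\|v\|_{L^2}+T\|(D_t+H)v\|_{L^2}\lesssim\|Q_j^2u\|_{L^2}.
\end{equation}
Let $\eta_j=j\kappa+O(1)$ be a frequency of $\Gamma$, and put
\[
\tilde v(t,x,\vartheta)=e^{-i\eta_j\vartheta-i\eta_j^2t}\,v(t,x,\vartheta+2\eta_jt).
\]
This function has spatial frequencies $O(\kappa)$. The transformation replaces $H$ by
\[
\tilde H(t)=D_xb_1D_x+D_\vartheta^2+(D_\vartheta+\eta_j)e(D_\vartheta+\eta_j)+V,
\]
with the coefficients evaluated at $(x,\vartheta+2\eta_jt)$. Rescale by $y=(x-x_I,\vartheta)/\rho$ and $s=t/T$. Then $\kappa^{-2}(D_t+\tilde H)=hD_s+P(s)$, with $P$ of the form in Lemma \ref{L:sc}. Its coefficients are
\[
b_1,\qquad1+e,\qquad e\eta_j/\kappa,\qquad e\eta_j^2/\kappa^2+V/\kappa^2 .
\]
By \eqref{E:e} and $|\eta_j|\lesssim N$, they are bounded with all $y$ derivatives for $x\in5I$, and the first two are bounded below. We modify them outside $4I$ so that this holds everywhere.

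Split $\tilde v$ by a partition of unity in $\vartheta$ at scale $\rho$. Each piece can be regarded as a function on $\R^3$, and still has spatial frequencies $O(\kappa)$. The commutators of $P$ with the cutoffs are $O(h)$ at these frequencies. Apply Lemma \ref{L:sc} to each piece, sum using $\ell^2\subset\ell^4$, and undo the scaling. Since $\rho^2h=T$, we obtain
\[
\|v\|_{L^4}\lesssim T^{-1/2}\big(\|v\|_{L^2}+T\|(D_t+H)v\|_{L^2}\big).
\]
With \eqref{E:src}, this proves \eqref{E:band}.

\emph{Summing the bands.} Let $f_j=Q_j^0u$. Then
\[
(D_t+D_\vartheta^2)f_j=[D_t,Q_j^0]u-Q_j^0H'u .
\]
Both $f_j$ and $\kappa^{-2}(D_t+D_\vartheta^2)f_j$ are obtained by applying to $Q_j^1u$ an operator whose symbol is in $S(\rho,\kappa)$ and is supported in a frequency box of side $O(\kappa)$. The kernel of such an operator is bounded by $C\kappa^2(1+\kappa\operatorname{dist})^{-3}$, so it is bounded on $L^4$. Apply Lemma \ref{L:orth} for each fixed $x$, then Minkowski's inequality in $x$, and then \eqref{E:band}:
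\[
\Big\|\sum_jf_j\Big\|_{L^4}^2\lesssim\sum_j\|Q_j^1u\|_{L^4}^2\lesssim T^{-1}\sum_j\|Q_j^2u\|_{L^2}^2 .
\]
On $[0,1]\times I\times\Gamma$ we have $\sum_jf_j=\psi_\nu(D_x/\kappa)u$. By Plancherel's theorem in $\vartheta$, the last sum is at most a constant times $\int_{-1}^2\|\psi_\nu^+(D_x/\kappa)u\|_{L^2(4I)}^2dt$.
\end{proof}

\subsection{Proof of Proposition \ref{P:main}}

Let $I$ be one of the intervals in Proposition \ref{P:part}. Up to a negligible error,
\[
u=\psi_0(D_x/\kappa_I)u+\sum_\kappa\psi_1(D_x/\kappa)u,
\]
where $\kappa$ runs over the $O(\log N)$ numbers $2^i\kappa_I\lesssim N$ with $i\geq1$. Each $(I,\kappa)$ is a cell. We have
\[
\psi_1^+(\xi)=\sum_{|i|\leq2}\psi_1(2^{-i}\xi),\qquad\psi_0^+(\xi)=\psi_0(\xi)+\psi_1(\xi/2)+\psi_1(\xi/4).
\]
By Propositions \ref{P:cell} and \ref{P:high}, each term $\psi_1(D_x/\kappa)u$ is $O(1)$ in $L^4([0,1]\times I\times\T)$. Using \eqref{E:low} as well, the term $\psi_0(D_x/\kappa_I)u$ is $O(N^{5\e})$. Summing over the $O(N^\e\log N)$ intervals gives the bound $CN^{7\e}$. This proves Proposition \ref{P:main}, and with it Theorems \ref{T:1} and \ref{T:2}. \qed

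\end{document}
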